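\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\rm{(\roman*)}, ref=\roman*, leftmargin=*, widest=iii}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
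\newcommand{\p}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lead}{top}

\title{Normal and lattice tilings by starlike bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, 52C22; Secondary 46B26, 52A30, 41A65}
\keywords{Normal tiling, Lattice tiling, Starlike body, Proximinal set}

\begin{document}
\begin{abstract}
Deville and Jim\'enez-Sevilla showed that every separable Banach space has a
normal tiling by starlike sets, that is, one whose tiles all lie between balls
of two fixed radii. We settle the existence of such tilings in general: every
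normed space, of any density, has one, and the ratio of the radii can be taken
to be $42$. We also prove that every separable Banach space, and every
reflexive one, is tiled by the lattice translates of a single bounded starlike
body. This is the starlike version of a problem of Fonf and Lindenstrauss. In
the separable case the tiling can be made locally finite, with a tile that
lies between balls of radii $1$ and $1+\e$ in an equivalent norm.
\end{abstract}
\maketitle

\section{Introduction}
A tiling of a normed space is \emph{normal} if, for some $r,R>0$, each tile
contains a ball of radius $r$ and is contained in a ball of radius $R$. The
question of which spaces have normal tilings by reasonably shaped sets goes
back to the work of Klee \cite{Klee81, Klee86}. In finite dimensions one takes
the Voronoi cells of a maximal separated set. These are starlike, and they are
convex if the norm is Euclidean. In infinite dimensions the cells may fail to
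cover the space, because nearest points need not exist. Indeed, Fonf and
Lindenstrauss \cite[Proposition~2.1]{FL} proved that no countable subset of
$\ell_2$ is both proximinal and $r$-dense for some $r$.

Each half of normality is known to be attainable with convex tiles in great
generality. A uniform inner radius can be had in every normed space
\cite{FPZ}, and a uniform outer radius in every space with the Radon--Nikod\'ym
property \cite{FL}. Preiss \cite{Preiss} obtained both at once in $\ell_2$.
Adapting his construction, Deville and Garc\'ia-Bravo \cite{DGB} found normal
tilings by starlike sets in spaces with a Schauder basis. Deville and
Jim\'enez-Sevilla \cite{DJS} then reached all separable Banach spaces, with any
ratio $R/r>117.5$. These proofs exhaust the space by a sequence of
finite-dimensional subspaces, so separability is essential to them. Beyond the
separable case, normal starlike tilings were, to our knowledge, available only
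in special spaces, such as $c_0(\kappa)$, $\ell_\infty(\kappa)$, or
$\ell_p(\kappa)$ with $\kappa^{\aleph_0}=\kappa$, \cite{Klee81, Klee86}. Our
main result removes every assumption on the space and lowers the constant.

\begin{mainth}\label{mth: normal}
Every normed space $\X$ has a tiling $\T$ in which each $T\in\T$ is starlike
with respect to a point $c_T$ such that
\[ B(c_T,1)\subseteq T\subseteq B(c_T,42). \]
\end{mainth}

The proof, given in Section~\ref{sec: normal}, makes no use of nearest points.
We cover a quotient of codimension one by a well-ordered family of balls, and
we let the remaining coordinate of a point prescribe their common radius. The
balls then become cones, and each point is assigned to the first cone that
contains it. Choosing the first ball of a variable radius is the rule behind
the random partitions of Calinescu, Karloff, and Rabani \cite{CKR}. Here the
radius is a coordinate instead of a random variable, and this is what makes
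the pieces starlike.

A stronger requirement than normality is that all tiles be translates of one
bounded body. Fonf and Lindenstrauss \cite{FL} asked whether an
infinite-dimensional separable reflexive space can be tiled by translates of a
bounded convex body. De~Bernardi, Russo, and Somaglia \cite{DRS} constructed
such a tiling, even a lattice one, in the non-separable spaces
$\ell_2(\kappa)$ with $\kappa^{\aleph_0}=\kappa$. For the same cardinals and
$1<p<\infty$, their method gives a lattice tiling of $\ell_p(\kappa)$ by a
starlike body. Our second result shows that, for starlike tiles, neither the
cardinal arithmetic nor the geometry of $\ell_p$ is needed.

\begin{mainth}\label{mth: lattice}
Let $\X$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item\label{i: FBS} If $\X$ has a bounded fundamental biorthogonal system, in
particular if $\X$ is separable or reflexive, then $\X$ has a lattice tiling by
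a bounded body that is starlike with respect to an interior point.
\item\label{i: sep} If $\X$ is separable and $\e>0$, there are an equivalent
norm, with unit ball $B$, and a starlike body $S$ with
$B\subseteq S\subseteq(1+\e)B$, such that $\X$ has a locally finite lattice
tiling by $S$. The lattice is proximinal in the new norm.
\end{enumerate}
\end{mainth}

Theorem~\ref{mth: lattice} is proved in Section~\ref{sec: lattice}. Its first
part uses the same cones as Theorem~\ref{mth: normal}. Its second part shows
that the theorem of Fonf and Lindenstrauss on countable proximinal sets does
not survive renorming. It also shows that the tile can be as close to a convex
body as we please, in the sense of the two inclusions above.

We stress that our tiles are not convex in general. We do not decide here which
spaces have normal \emph{convex} tilings, nor the problem of Fonf and
Lindenstrauss in its original form. In Theorem~\ref{mth: lattice}\eqref{i: sep}
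convexity is in fact impossible when $\X$ is reflexive, since by Corson's
theorem \cite{Corson} such a space has no locally finite covering by bounded
closed convex sets.

\section{Preliminaries}\label{sec: prelim}
All spaces are real and non-trivial, unless they arise as quotients. We write
$B(x,r)$ for the closed ball of centre $x$ and radius $r$. A \emph{body} is a
non-empty set that is the closure of its interior. A set $S$ is
\emph{starlike} with respect to $c\in S$ if it contains the segment $[c,x]$ for
every $x\in S$. A \emph{tiling} is a covering by bodies with pairwise disjoint
interiors. It is \emph{locally finite} if each point has a neighbourhood that
meets finitely many tiles. It is a \emph{lattice tiling} by $S$ if it has the
form $\{S+\lambda\}_{\lambda\in\Lambda}$ for a discrete subgroup $\Lambda$.

We will produce tiles as closures of pairwise disjoint non-empty open sets.
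Such closures are bodies and have pairwise disjoint interiors. Thus they form
a tiling as soon as they cover the space.

A set $P\subseteq\X$ is \emph{$r$-separated} if $\|p-q\|\geq r$ for all distinct
$p,q\in P$, and \emph{$r$-dense} if every point of $\X$ is within distance $r$
of some point of $P$. It is \emph{proximinal} if every point of $\X$ has a
nearest point in $P$. Following \cite{DRSS}, $\gamma(\X)$ is the infimum of the
numbers $r$ for which $\X$ contains a $2$-separated $r$-dense set, and
$\gamma^*(\X)$ is defined in the same way with subgroups.

A biorthogonal system $(e_\alpha,f_\alpha)$ in $\X\times\X^*$ is
\emph{fundamental} if $\spn\{e_\alpha\}$ is dense, and \emph{bounded} if
$\sup_\alpha\|e_\alpha\|\,\|f_\alpha\|<\infty$. We always normalise such a
system so that $\|e_\alpha\|=1$. Every separable Banach space has a bounded
fundamental biorthogonal system \cite{OP}. So does every Banach space with a
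Markushevich basis \cite{HM}, and this class includes the weakly compactly
generated spaces, hence the reflexive ones, see \cite{HMVZ}. The next fact is
clear for $x\in\spn\{e_\alpha\}$ and follows in general by approximation.

\begin{fact}\label{fact: c0}
If $(e_\alpha,f_\alpha)$ is a bounded fundamental biorthogonal system, then for
all $x\in\X$ and $\eta>0$ the set $\{\alpha\colon|f_\alpha(x)|\geq\eta\}$ is
finite.
\end{fact}

Finally, let a vector space have a linearly ordered algebraic basis. For a
non-zero vector $y$, let $\lead(y)$ be the largest index in its support. Declare
$y\prec y'$ if $y\neq y'$ and the coordinate of $y'-y$ at $\lead(y'-y)$ is
positive. This is a translation-invariant linear order, which we call the
\emph{antilexicographic order}.

\section{Proof of Theorem \ref{mth: normal}}\label{sec: normal}
Theorem~\ref{mth: normal} and Theorem~\ref{mth: lattice}\eqref{i: FBS} both come
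from one construction in a product $\Y\times\R$. We carry it out in the
generality needed for the second application, where the norm is replaced by a
non-symmetric gauge and the order is only locally a well-order.

\subsection{Stacking cones}
The cones will have a steeper tip than the rest of their surface. Without the
tip the tiles would still be starlike, but only with respect to a boundary
point. The profile that we use is
\[ \p(\rho)\coloneqq\max\{-\rho,\,4-3\rho\},\qquad\rho\geq0. \]
The function $\p$ is convex and strictly decreasing, $\p(0)=4$, $\p(1)=1$, and
$\p(\rho)=-\rho$ if and only if $\rho\geq2$.

\begin{definition}\label{def: admissible}
Let $\Y$ be a normed space and $D\geq0$. Let $N\colon\Y\to[0,\infty)$ be a
sublinear function with $\|y\|\leq N(y)\leq L\|y\|$ for some $L$ and all
$y\in\Y$. A linearly ordered subset $(P,\prec)$ of $\Y$ is
\emph{$(N,D)$-admissible} if:
\begin{enumerate}[label={\rm(\alph*)},ref=\alph*]
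\item\label{a: sep} $P$ is $9$-separated;
\item\label{a: dense} for each $y\in\Y$ there is $p\in P$ with $N(p-y)\leq D$;
\item\label{a: wo} for each $y\in\Y$ the set $\{p\in P\colon N(p-y)<D+5\}$ is
well ordered by $\prec$.
\end{enumerate}
\end{definition}

Fix such a set. We order $\ZZ\times P$ by letting $(j,q)<(k,p)$ if $j<k$, or if
$j=k$ and $q\prec p$. For $(k,p)\in\ZZ\times P$ and $y\in\Y$, put
\begin{equation}\label{eq: roof and floor}
u_{k,p}(y)\coloneqq 5k+\p\bigl(N(p-y)\bigr),\qquad
v_{k,p}(y)\coloneqq\sup_{(j,q)<(k,p)}u_{j,q}(y).
\end{equation}
The functions $u_{j,q}$ are $3L$-Lipschitz and $u_{j,q}\leq5j+4$. Hence
$v_{k,p}$ is finite and $3L$-Lipschitz too, and the set
\[ G_{k,p}\coloneqq\{(y,\tau)\in\Y\times\R\colon v_{k,p}(y)<\tau<u_{k,p}(y)\} \]
is open. We let $T_{k,p}$ be its closure. Increasing $\tau$ slightly, we see
that
\begin{equation}\label{eq: half open}
v_{k,p}(y)\leq\tau<u_{k,p}(y)\quad\Longrightarrow\quad(y,\tau)\in T_{k,p}.
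\end{equation}

\begin{lemma}\label{lemma: tiling}
The family $\{T_{k,p}\}$ is a tiling of $\Y\times\R$. Moreover:
\begin{enumerate}
\item\label{i: inner} if $N(p-y)<1$ and $|\tau-5k|<1$, then
$(y,\tau)\in G_{k,p}$;
\item\label{i: outer} if $(y,\tau)\in T_{k,p}$, then $N(p-y)\leq D+5$ and
$|\tau-5k|\leq D+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{i: inner}, note first that $u_{k,p}(y)>5k+\p(1)=5k+1>\tau$. If $j<k$,
then $u_{j,p}(y)\leq5k-1$. If $j\leq k$ and $q\neq p$, then
$N(q-y)\geq\|q-p\|-\|p-y\|>8$, so $u_{j,q}(y)<5k-8$. Therefore
$v_{k,p}(y)\leq5k-1<\tau$.

Next, we observe that, for every $(y,\tau)$ and $(k,p)$,
\begin{equation}\label{eq: bounds}
\sup_{q\in P}u_{k-1,q}(y)\leq\tau<u_{k,p}(y)
\quad\Longrightarrow\quad
\begin{cases} N(p-y)<D+5,\\ -(D+5)\leq\tau-5k<4.\end{cases}
\end{equation}
Indeed, condition \eqref{a: dense} and the inequality $\p(\rho)\geq-\rho$ show
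that the supremum is at least $5k-5-D$. This gives the bounds on $\tau$. It also
gives $\p(N(p-y))>-(D+5)=\p(D+5)$, whence $N(p-y)<D+5$. The points of $G_{k,p}$
satisfy the hypothesis of \eqref{eq: bounds}, so \eqref{i: outer} follows by
taking the closure.

By \eqref{i: inner}, the open sets $G_{k,p}$ are non-empty. They are pairwise
disjoint, because $u_{j,q}\leq v_{k,p}$ whenever $(j,q)<(k,p)$. It remains to
see that their closures cover the space. Fix $(y,\tau)$. The integers $k$ such
that $\tau<u_{k,p}(y)$ for some $p\in P$ form a non-empty set, which is bounded
below as $\p\leq4$. Let $k$ be the least of them. By \eqref{eq: bounds}, every
$p$ with $\tau<u_{k,p}(y)$ satisfies $N(p-y)<D+5$. By \eqref{a: wo}, there is a
$\prec$-least such $p$. Then $\tau\geq u_{j,q}(y)$ for all $(j,q)<(k,p)$, and
\eqref{eq: half open} yields $(y,\tau)\in T_{k,p}$.
\end{proof}

We come to the main point. Outside the tips, the segment from a point of a cone
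to the centre of that cone climbs at least as fast as the surface of any other
cone can. Hence it cannot enter an earlier cone.

\begin{proposition}\label{prop: starlike}
Each $T_{k,p}$ is starlike with respect to $(p,5k)$.
\end{proposition}

\begin{proof}
Since $T_{k,p}=T_{0,p}+(0,5k)$, we may assume that $k=0$. Take
$(y,\tau)\in G_{0,p}$ and $s\in(0,1]$, and set
\[ \rho\coloneqq N(p-y),\qquad y_s\coloneqq p+s(y-p). \]
Thus $N(p-y_s)=s\rho$ and $N(y_s-y)=(1-s)\rho$. It suffices to show that
$(y_s,s\tau)\in T_{0,p}$, for then the same holds in the limit for all
$(y,\tau)\in T_{0,p}$ and $s\in[0,1]$. By \eqref{eq: half open}, we have to
prove that
\begin{equation}\label{eq: goal}
s\tau<u_{0,p}(y_s)\qquad\text{and}\qquad
u_{j,q}(y_s)\leq s\tau\ \text{ for all }(j,q)<(0,p).
\end{equation}

The definition of $\p$ gives $s\p(\rho)\leq\p(s\rho)$. As $\tau<\p(\rho)$, this
is the first inequality in \eqref{eq: goal}. For the second, suppose to begin
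with that $q=p$, so that $j\leq-1$. By convexity of $\p$,
\[ u_{j,p}(y_s)\leq-5+\p(s\rho)\leq s\bigl(-5+\p(\rho)\bigr)+(1-s)(-5+4)
\leq s\,u_{-1,p}(y)<s\tau. \]
From now on let $q\neq p$. We distinguish two cases.

Assume that $\tau>-\rho$. Then $\p(\rho)>-\rho$, so $\rho<2$ and $s\tau>-2$. On
the other hand $\|p-y_s\|<2$, so $N(q-y_s)>7$ by \eqref{a: sep}. Since
$j\leq0$, we obtain $u_{j,q}(y_s)<-7<s\tau$.

Assume instead that $\tau\leq-\rho$. For every integer $i$ with $(i,q)<(0,p)$,
sublinearity gives
\[ \tau>u_{i,q}(y)\geq5i-N(q-y)\geq5i-N(q-y_s)-(1-s)\rho. \]
As $(1-s)\rho\leq-(1-s)\tau$, it follows that
\begin{equation}\label{eq: climb}
5i-N(q-y_s)<s\tau.
\end{equation}
We claim that $N(q-y_s)\geq2$. Otherwise \eqref{a: sep} gives
$s\rho=N(p-y_s)>7$, whence $s\tau<-7$; but \eqref{eq: climb} with $i=-1$ gives
$s\tau>-7$, a contradiction. Consequently $u_{j,q}(y_s)=5j-N(q-y_s)$, and
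\eqref{eq: climb} with $i=j$ completes the proof of \eqref{eq: goal}.
\end{proof}

\subsection{Main result}
All that is left is to split off one dimension with controlled constants.

\begin{proof}[Proof of Theorem \ref{mth: normal}]
Choose $e\in\X$ and $f\in\X^*$ with $\|e\|=\|f\|=f(e)=1$. Let
$\Y\coloneqq\X/\R e$ and let $\pi\colon\X\to\Y$ be the quotient map. Given
$x\in\X$, pick $\lambda\in\R$ with $\|x-\lambda e\|=\|\pi x\|$. Then
$|\lambda-f(x)|\leq\|\pi x\|$, and therefore
\begin{equation}\label{eq: split}
\max\{\|\pi x\|,|f(x)|\}\leq\|x\|\leq2\|\pi x\|+|f(x)|.
\end{equation}
In particular, $x\mapsto(\pi x,f(x))$ is an isomorphism of $\X$ onto
$\Y\times\R$, and we identify the two spaces.

Let $N$ be the norm of $\Y$, let $P$ be a maximal $9$-separated subset of $\Y$,
and let $\prec$ be any well-order on $P$. Then $P$ is $(N,9)$-admissible. By
Lemma~\ref{lemma: tiling} and Proposition~\ref{prop: starlike}, the sets
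$T_{k,p}$ tile $\X$, and $T_{k,p}$ is starlike with respect to
$c\coloneqq(p,5k)$. If $\|x-c\|<1$, then $x\in T_{k,p}$ by \eqref{eq: split} and
Lemma~\ref{lemma: tiling}\eqref{i: inner}. As the tile is closed, it contains
$B(c,1)$. Conversely, if $x\in T_{k,p}$, then \eqref{eq: split} and
Lemma~\ref{lemma: tiling}\eqref{i: outer} give $\|x-c\|\leq2\cdot14+14=42$.
\end{proof}

\begin{remark}
We have not tried to optimise the number $42$, but it cannot be replaced by any
$K<2$. Indeed, if $B(c_T,1)\subseteq T\subseteq B(c_T,K)$ for every tile, then
the points $c_T$ form a $2$-separated $K$-dense set, so $K\geq\gamma(\X)$. By
\cite[Theorem~B]{DRSS}, there are Banach spaces with $\gamma(\X)=2$.
\end{remark}

\section{Lattice tilings}\label{sec: lattice}
In both parts of Theorem~\ref{mth: lattice} the group is generated by points of
a dense set, each moved in a direction that has not been used before. This
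device is due to Klee \cite{Klee81} for sets, and it was used for subgroups in
\cite{DOSZ, DRS}. It yields groups that are separated and $r$-dense for some
$r$. The additional work needed here is to select one group element for
\emph{every} point of the space, in a translation-invariant way.

\subsection{Locally well-ordered subgroups}
A non-trivial group has no translation-invariant well-order. However,
condition \eqref{a: wo} only concerns the sublevel sets of $N$, and we are free
to make these one-sided.

\begin{proposition}\label{prop: group}
Let $\Y$ be an infinite-dimensional normed space with a bounded fundamental
biorthogonal system. Then there are $N$ and $D$ as in
Definition~\ref{def: admissible}, a subgroup $P$ of $\Y$, and a
translation-invariant linear order $\prec$ on $P$ such that $(P,\prec)$ is
$(N,D)$-admissible.
\end{proposition}

\begin{proof}
Index the system as $(e_\alpha,f_\alpha)_{\alpha<\kappa}$, where $\kappa$ is an
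infinite cardinal, and let $M\coloneqq\sup_\alpha\|f_\alpha\|\geq1$. Enumerate
the finite rational combinations of the $e_\alpha$'s as $(w_\xi)_{\xi<\kappa}$.
Every final segment of $\kappa$ has cardinality $\kappa$, so we can choose
recursively distinct ordinals $\alpha(\xi)<\kappa$ with
$\supp w_\xi\subseteq[0,\alpha(\xi))$. Put $z_{\alpha(\xi)}\coloneqq w_\xi$, and
$z_\alpha\coloneqq0$ for the remaining indices. Then $\{z_\alpha\}$ is dense in
$\Y$ and $\supp z_\alpha\subseteq[0,\alpha)$ for all $\alpha$.

Let $P$ be the group generated by the vectors
$t_\alpha\coloneqq z_\alpha+9Me_\alpha$, with the antilexicographic order of
$\spn\{e_\alpha\}$. If $p=\sum n_\alpha t_\alpha$ and $\beta$ is the largest
index with $n_\beta\neq0$, then $\lead(p)=\beta$ and $f_\beta(p)=9Mn_\beta$.
Thus
\begin{equation}\label{eq: top}
f_{\lead(p)}(p)\in9M\ZZ\setminus\{0\}\qquad\text{for all non-zero }p\in P.
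\end{equation}
In particular $\|p\|\geq9$, which is \eqref{a: sep}. Now define
\[ N(y)\coloneqq\max\Bigl\{\|y\|,\ 3\sup_{\alpha<\kappa}
\bigl(-f_\alpha(y)\bigr)\Bigr\},\qquad D\coloneqq10M. \]
The function $N$ is sublinear, $\|y\|\leq N(y)\leq3M\|y\|$, and
$N(e_\alpha)=1$. Given $y\in\Y$, choose $\alpha$ with $N(z_\alpha-y)\leq1$. Then
$N(t_\alpha-y)\leq9M+1\leq D$, which is \eqref{a: dense}.

To prove \eqref{a: wo}, fix $y\in\Y$ and let
$A\coloneqq\{p\in P\colon N(p-y)<D+5\}$. Since $D+5\leq15M$,
\begin{equation}\label{eq: one-sided}
f_\alpha(p-y)>-5M\qquad\text{for all }p\in A\text{ and }\alpha<\kappa.
\end{equation}
Suppose that $A$ contains a sequence $p_1\succ p_2\succ\cdots$. For $n\geq2$ let
$\alpha_n\coloneqq\lead(p_n-p_1)$. By \eqref{eq: top} we have
$f_{\alpha_n}(p_n-p_1)\leq-9M$, and so \eqref{eq: one-sided} gives
$f_{\alpha_n}(p_1-y)>4M$. By Fact~\ref{fact: c0}, the set
$\{\alpha_n\colon n\geq2\}$ is finite; call its maximum $\beta$. We may assume
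that, among all strictly decreasing sequences in $A$, ours has the least
$\beta$.

All differences $p_n-p_m$ are supported in $[0,\beta]$. Hence the numbers
$f_\beta(p_n-p_1)$ are non-increasing in $n$, and they belong to $9M\ZZ$ by
\eqref{eq: top}. They are bounded below by \eqref{eq: one-sided}, so they are
constant from some index $m$ on. But then $\lead(p_n-p_m)<\beta$ for all $n>m$,
and the sequence $(p_n)_{n\geq m}$ contradicts the minimality of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: lattice}\eqref{i: FBS}]
Remove one pair $(e,f)$ from the system and let $\Y\coloneqq\ker f$. The map
$x\mapsto(x-f(x)e,f(x))$ identifies $\X$ with $\Y\times\R$, and the remaining
pairs form a bounded fundamental biorthogonal system of $\Y$. Take $N$, $D$, and
$(P,\prec)$ from Proposition~\ref{prop: group}, and consider the tiling
$\{T_{k,p}\}$ of Lemma~\ref{lemma: tiling}. The order on $\ZZ\times P$ is
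translation invariant, so \eqref{eq: roof and floor} gives
\[ u_{k,p}(y)=5k+u_{0,0}(y-p),\qquad v_{k,p}(y)=5k+v_{0,0}(y-p). \]
Thus $T_{k,p}=T_{0,0}+(p,5k)$, and our tiling is a lattice tiling with group
$P\times5\ZZ$. By Lemma~\ref{lemma: tiling}, $T_{0,0}$ is a bounded
neighbourhood of $0$. By Proposition~\ref{prop: starlike}, it is starlike with
respect to $0$.
\end{proof}

\subsection{Proximinal subgroups}
For the second part we return to Voronoi cells, after a renorming that forces
nearest points to exist. The separation of the group comes from an approximate
octahedrality of the norm, in the manner of the proof in \cite{DRSS} that
$\gamma^*(\X)=1$ for separable octahedral spaces. To obtain nearest points we
add generators in pairs, on which a certain functional takes opposite values.

\begin{proposition}\label{prop: proximinal}
Let $\X$ be an infinite-dimensional separable Banach space and $0<r<1$. Then
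there are an equivalent norm $\nn\cdot$ and a subgroup $\Lambda$ of $\X$ such
that:
\begin{enumerate}[label={\rm(\arabic*)},ref=\arabic*]
\item\label{p: sep} $\nn\lambda\geq2r$ for every non-zero $\lambda\in\Lambda$;
\item\label{p: cover} for every $x\in\X$ there is $\lambda\in\Lambda$ with
$\nn{x-\lambda}<1$;
\item\label{p: finite} for every $x\in\X$ and $\theta<1$, the set
$\{\lambda\in\Lambda\colon\nn{x-\lambda}\leq\theta\}$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/2)$ with $(1-\delta)(2-\delta)\geq2r(1+\delta)$. Arrange a
bounded fundamental biorthogonal system in triples $a_k,b_k,c_k$ ($k\in\N$) of
unit vectors, with functionals $a_k^*,b_k^*,c_k^*$ of norm at most $M$. Let
$E_k$ be the span of the first $k$ triples, with $E_0\coloneqq\{0\}$, and put
\[ x_k^+\coloneqq b_k+a_k,\qquad x_k^-\coloneqq c_k-a_k. \]
Consider the symmetric set
\[ W\coloneqq\bigl\{g\in\X^*\colon\|g\|\leq4M/\delta,\
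|g(x_k^\pm)|\leq1\text{ for all }k\in\N\bigr\}. \]
It contains $\frac12B_{\X^*}$, as well as each $a_k^*$ and each $b_k^*+c_k^*$.
Hence $\|x\|_W\coloneqq\sup_{g\in W}g(x)$ is an equivalent norm, and
$\|x_k^\pm\|_W\leq1$.

\begin{claim}\label{claim: octa}
For all $y\in E_{k-1}$ and $m,n\in\R$,
\[ (1+\delta)\|y+mx_k^++nx_k^-\|_W\geq\|y\|_W+|m|+|n|. \]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: octa}]
Take $\sigma,\sigma'\in\{-1,1\}$ with $\sigma m=|m|$ and $\sigma'n=|n|$. For
$g\in W$, let
\[ g'\coloneqq g+\bigl(\sigma-g(x_k^+)\bigr)b_k^*
+\bigl(\sigma'-g(x_k^-)\bigr)c_k^*. \]
Then $g'(x_k^+)=\sigma$ and $g'(x_k^-)=\sigma'$, while $g'$ agrees with $g$ on
$E_{k-1}$ and on $x_j^\pm$ for $j\neq k$. Also
$\|g'\|\leq4M/\delta+4M=(1+\delta)\,4M/\delta$. Therefore
$g'/(1+\delta)\in W$. Since $g'(y+mx_k^++nx_k^-)=g(y)+|m|+|n|$, the claim follows
by taking the supremum over $g$.
\end{proof}

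The required norm is
\[ \nn x\coloneqq\max\Bigl\{(1-\delta)\|x\|_W,\
\sup_{k\in\N}\Bigl(1-\frac\delta k\Bigr)|a_k^*(x)|\Bigr\}. \]
As $a_k^*\in W$, we have $(1-\delta)\|x\|_W\leq\nn x\leq\|x\|_W$.

Choose a dense sequence $(z_k)_{k\in\N}$ in $\X$ with $z_k\in E_{k-1}$. We
define subgroups $\Lambda_k\subseteq E_k$, starting from
$\Lambda_0\coloneqq\{0\}$. If $\nn{z_k-\mu}<1-\delta$ for some
$\mu\in\Lambda_{k-1}$, we let $\Lambda_k\coloneqq\Lambda_{k-1}$. Otherwise we let
\[ \Lambda_k\coloneqq\Lambda_{k-1}+\ZZ(z_k+x_k^+)+\ZZ(z_k+x_k^-). \]
Finally, $\Lambda\coloneqq\bigcup_k\Lambda_k$. Every non-zero
$\lambda\in\Lambda$ lies in $\Lambda_k\setminus\Lambda_{k-1}$ for some $k$, and
then
\begin{equation}\label{eq: lambda}
\lambda=\mu+(m+n)z_k+mx_k^++nx_k^-,\qquad
\mu\in\Lambda_{k-1},\quad(m,n)\in\ZZ^2\setminus\{(0,0)\}.
\end{equation}

We check \eqref{p: sep}. If $|m|+|n|=1$, then
$\|\mu+(m+n)z_k\|_W\geq\nn{z_k\pm\mu}\geq1-\delta$, because the group grew at
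step $k$. So, whether $|m|+|n|$ equals $1$ or is at least $2$,
Claim~\ref{claim: octa} gives $(1+\delta)\|\lambda\|_W\geq2-\delta$. By the
choice of $\delta$, this implies $\nn\lambda\geq2r$.

For \eqref{p: cover}, choose $k$ such that $w\coloneqq x-z_k$ satisfies
$\|w\|_W<\delta$. If $\nn{z_k-\mu}<1-\delta$ for some $\mu\in\Lambda_{k-1}$, then
$\nn{x-\mu}<1$. Otherwise both vectors $z_k+x_k^\pm$ belong to $\Lambda$. Choose
the sign so that $\pm a_k^*(w)\geq0$ and let $\lambda\coloneqq z_k+x_k^\pm$.
Since $a_k^*(x_k^\pm)=\pm1$, we get
\[ |a_k^*(x-\lambda)|=1-|a_k^*(w)|\leq1. \]
Moreover $|a_j^*(x-\lambda)|=|a_j^*(w)|<\delta$ for $j\neq k$, and
$\|x-\lambda\|_W\leq1+\delta$. Hence
$\nn{x-\lambda}\leq\max\{1-\delta^2,\,1-\delta/k,\,\delta\}<1$.

It remains to prove \eqref{p: finite}. For $\lambda$ as in \eqref{eq: lambda} we
have $a_k^*(\lambda)=m-n$ and $(b_k^*+c_k^*)(\lambda)=m+n$. Consequently
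\[ \nn{x-\lambda}\geq
\begin{cases}
(1-\delta/k)\bigl(1-|a_k^*(x)|\bigr)&\text{if }m\neq n,\\
(1-\delta)\bigl(2-|(b_k^*+c_k^*)(x)|\bigr)&\text{if }m=n.
\end{cases} \]
By Fact~\ref{fact: c0}, these bounds tend to $1$ and to $2(1-\delta)>1$,
respectively, as $k\to\infty$. Thus the set in \eqref{p: finite} lies in some
finite-dimensional space $E_k$. It is bounded and, by \eqref{p: sep},
separated, so it is finite.
\end{proof}

Voronoi cells may overlap when the norm is not strictly convex. As in
\cite{DGB, DJS}, we resolve the ties with an order, which now has to be
translation invariant.

\begin{proof}[Proof of Theorem \ref{mth: lattice}\eqref{i: sep}]
Apply Proposition~\ref{prop: proximinal} with $r=1/(1+\e)$. All distances below
refer to $\nn\cdot$. By \eqref{p: cover} and \eqref{p: finite}, each point has a
non-empty finite set of nearest points in $\Lambda$; in particular $\Lambda$ is
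proximinal. Let $C_\lambda$ be the closed set of those points for which
$\lambda$ is a nearest point. Suppose that $x$ has distance $\theta<1$ from
$\Lambda$, and put $\eta\coloneqq(1-\theta)/3$. If $C_\lambda$ meets the ball of
centre $x$ and radius $\eta$, then $\nn{x-\lambda}\leq\theta+2\eta<1$. By
\eqref{p: finite}, the covering $\{C_\lambda\}$ is therefore locally finite.

Let $\prec$ be the antilexicographic order on $\Lambda$ with respect to some
ordered algebraic basis of $\X$, and set
\[ V\coloneqq C_0\setminus\bigcup_{\lambda\prec0}C_\lambda,\qquad
S\coloneqq\overline{\inte V}. \]
By translation invariance, $V+\lambda$ is the set of points whose $\prec$-least
nearest point is $\lambda$, so these sets partition $\X$. By \eqref{p: sep} and
\eqref{p: cover}, $V$ contains the open ball of centre $0$ and radius $r$, and it
is contained in the unit ball. If $x\in V$, $s\in(0,1]$, and
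$\lambda\in\Lambda$, then
\[ \nn{sx-\lambda}\geq\nn{x-\lambda}-(1-s)\nn x\geq\nn{sx}, \]
and the last inequality is strict when $\lambda\prec0$. Hence $sV\subseteq V$,
and so $sS\subseteq S$. This shows that $S$ is a body, starlike with respect to
$0$, which lies between the closed balls of radii $r$ and $1$.

The open sets $\inte V+\lambda$ are pairwise disjoint, and we claim that their
union is dense. Let $U$ be a non-empty open set that meets only finitely many
$C_\lambda$'s. These closed sets cover $U$, so there is a $\prec$-least
$\lambda$ such that $C_\lambda\cap U$ has non-empty interior. Removing from that
interior the finitely many nowhere dense, relatively closed sets $C_\mu\cap U$
with $\mu\prec\lambda$, we are left with a non-empty open subset of
$U\cap(V+\lambda)$. The claim follows.

Since $S+\lambda\subseteq C_\lambda$, the family $\{S+\lambda\}$ is locally
finite. Its union is therefore closed, and by the claim it equals $\X$. Thus
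$\{S+\lambda\}_{\lambda\in\Lambda}$ is a locally finite lattice tiling, and the
norm $r^{-1}\nn\cdot$ has all the stated properties.
\end{proof}

We close with what Proposition~\ref{prop: proximinal} says about packings and
nearest points. For $\X=\ell_2$, an equivalent norm with $\gamma^*=1$ was found
in \cite{DRSS}, but the second assertion below is false for the canonical norm,
by \cite[Proposition~2.1]{FL}.

\begin{corollary}
For every $\e>0$, every infinite-dimensional separable Banach space has an
equivalent norm for which $\gamma^*\leq1+\e$ and for which some countable
$2$-separated $(1+\e)$-dense subgroup is proximinal.
\end{corollary}

\begin{proof}
Take the norm $r^{-1}\nn\cdot$ and the group $\Lambda$ of
Proposition~\ref{prop: proximinal}, with $r=1/(1+\e)$.
\end{proof}

\end{document}
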